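\documentclass[amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Generating black holes in scalar-tensor $4D$ Einstein-Gauss-Bonnet gravity:\\ a sharp Birkhoff-Vaidya theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh and Kumar characterized the spherically symmetric Type II fluid solutions of the formal $D\to4$ limit of Einstein-Gauss-Bonnet (EGB) gravity. The covariant version of this limit is a scalar-tensor theory, in which uniqueness was known only for static metrics and in perturbation theory. We prove a nonlinear generating theorem for the scalar-tensor theory, with no equation of state and no ansatz for the scalar. If no scalar energy crosses one generic null hypersurface, which may be null infinity or a horizon, then the metric near it is of generalized Vaidya form. Conversely, each such metric carries a scalar field that is smooth for all advanced times. We also prove a nonlinear Birkhoff theorem. An asymptotically flat vacuum solution of mass $M$ with $\partial_t\phi=O(r^{-3-\beta})$, $\beta>0$, has scalar charge $\pm M$, and for charge $-M$ it is the static Glavan-Lin solution. Neither the flux condition nor the decay condition can be dropped. Every analytic function is the Bondi mass of a vacuum solution, and at $\beta=0$ there are nonstationary, asymptotically flat vacuum solutions containing trapped surfaces.
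\end{abstract}

\maketitle

\section{Introduction}
In general relativity (GR), spherical symmetry leaves the gravitational field with no dynamics of its own. Birkhoff's theorem expresses this in vacuum, and with matter one can often list all solutions whose energy-momentum tensor (EMT) has a given algebraic type. Salgado \cite{Salgado} did so for static black holes. Dawood and Ghosh \cite{Dawood} treated Type II fluids, which include the Vaidya solution \cite{Vaidya}. Their theorem was extended to higher-dimensional Einstein-Gauss-Bonnet (EGB) gravity \cite{Dominguez}, and Vaidya-type solutions are now known in Lovelock gravity \cite{Cai} and in quasi-topological and related theories \cite{Boyanov,Frolov}. In all these cases the spherical field equations integrate directly.

Glavan and Lin \cite{Glavan} proposed a four-dimensional ($4D$) EGB theory by dividing the Gauss-Bonnet coupling by $D-4$ and letting $D\to4$. For the resulting spherical equations, Ghosh and Kumar \cite{GK} proved that the conditions $T^v_r=0$ and $T^\theta_\theta=\gamma T^r_r$, with $\gamma$ constant, force the metric to be
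\begin{equation}
ds^2=-F\,dv^2+2\epsilon\,dv\,dr+r^2d\Omega^2,\qquad
F=1+\frac{r^2}{2\alpha}\left(1\pm\sqrt{1+\frac{4\alpha\Lambda}{3}+\frac{8\alpha\, m(v,r)}{r^3}}\right),\label{metric}
\end{equation}
where $\epsilon=\pm1$ and
\begin{equation}
m=M(v)-4\pi C(v)\times\begin{cases} r^{1+2\gamma}/(1+2\gamma), & \gamma\neq-1/2,\\ \ln r, & \gamma=-1/2.\end{cases}\label{mGK}
\end{equation}
The limit does not define covariant field equations for general metrics \cite{Gurses}. A covariant theory is obtained by Kaluza-Klein reduction on a flat internal space \cite{LuPang,Kobayashi} or by a conformal counterterm \cite{Fernandes20,Hennigar}, and it contains a scalar field $\phi$. Ghosh and Kumar expected their results to carry over to this theory. They checked one static example, and noted that other scalar profiles might give further solutions.

Since then, Fernandes, Carrilho, Clifton and Mulryne \cite{Fernandes21} have shown that there are two static, asymptotically flat vacuum branches, with $\phi\simeq\mp M/r$. The first is the Glavan-Lin black hole, and the second was found numerically to be a naked singularity. They also showed that the black hole has no asymptotically flat, time-dependent spherical perturbations, and suggested that it is the only asymptotically flat spherical vacuum black hole even when staticity is not assumed. Charmousis \emph{et al.} \cite{Charmousis} allowed a scalar linear in time on a static metric. Babichev \emph{et al.} \cite{Babichev} obtained Vaidya-type solutions for null dust. L\"u and Mao \cite{LuMao} found no scalar contribution to the Bondi mass loss for two classes of falloff. Very recently, Suryaatmadja \cite{Surya} constructed time-dependent vacuum solutions on a finite spherical shell, in a study of the loss of hyperbolicity. The spherical sector therefore has local dynamics, and uniqueness must depend on boundary conditions. To our knowledge, no nonlinear theorem has identified conditions that single out the metrics (\ref{metric}), even in vacuum.

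The aim of this paper is to find such conditions and to show that they are needed. Theorem I extends the radiating theorem of Ref.~\cite{GK} to the scalar-tensor theory, under a condition on a single null hypersurface. Theorem II shows that this condition is not automatic at null infinity. Theorem III is a nonlinear Birkhoff theorem, in which staticity is a conclusion. Theorem IV shows that its decay rate is optimal. In particular, the uniqueness suggested in Ref.~\cite{Fernandes21} fails without such a rate, at least on finite time intervals.

Section \ref{sec2} reduces the field equations and derives the transport equation on which the uniqueness proofs rest. Section \ref{sec3} treats radiating black holes, and Sec.~\ref{sec4} the energy conditions and the scalar flux. Static black holes are the subject of Sec.~\ref{sec5}, and we conclude in Sec.~\ref{sec6}. The nonstationary black holes are constructed in the Appendix.

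\section{The scalar-tensor $4D$ Einstein-Gauss-Bonnet gravity}\label{sec2}
With the sign of $\phi$ chosen as in Ref.~\cite{Fernandes21}, the action is
\begin{equation}
\begin{split}
\mathcal S&=\frac1{16\pi}\int d^4x\sqrt{-g}\,(R-2\Lambda)+\frac{\alpha}{16\pi}\,\mathcal I[g,\phi]+\mathcal S_{\rm mat},\\
\mathcal I[g,\phi]&=\int d^4x\sqrt{-g}\left[4G^{ab}\nabla_a\phi\nabla_b\phi-\phi\,\mathcal G+4(\nabla\phi)^2\Box\phi+2(\nabla\phi)^4\right],
\end{split}\label{action}
\end{equation}
where $\mathcal G$ is the Gauss-Bonnet invariant, $\alpha\neq0$, and matter couples to $g$ only. For $\Lambda=0$ the Glavan-Lin solution of this theory is \cite{LuPang,Hennigar}
\begin{equation}
ds^2=-Fdt^2+\frac{dr^2}{F}+r^2d\Omega^2,\qquad F=1+\frac{r^2}{2\alpha}\left(1-\sqrt{1+\frac{8\alpha M}{r^3}}\right),\qquad \phi'=\frac{F^{-1/2}-1}{r}.\label{GL}
\end{equation}
For $M>\sqrt\alpha>0$ the largest zero of $F$ is $r_+=M+\sqrt{M^2-\alpha}$, and it is simple.

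\paragraph{Spherical reduction.} Spherical symmetry will always refer to both $g$ and $\phi$, and all fields are smooth. We write
\begin{equation}
g=r^2(h+d\Omega^2),\qquad \rho=\ln r,\qquad \chi=\rho+\phi ,
\end{equation}
where $h_{ij}$ is a two-dimensional Lorentzian metric with Gaussian curvature $K$, and we put $k=K+1$. From now on $\nabla$, $\Box$, traces and determinants refer to $h$. Only the indices of the EMT are raised with $g$. For a function $f$, with $f_i=\partial_if$, define
\begin{equation}
\begin{aligned}
w[f]&=1-|\nabla f|^2, & L_{ij}[f]&=h_{ij}\Box f-\nabla_i\nabla_jf+f_if_j,\\
\tau_{ij}[f]&=4w[f]L_{ij}[f]+w[f]^2h_{ij},\qquad & S[f]&=2\det L[f]+w[f](K-\Box f).
\end{aligned}\label{defs}
\end{equation}
Here $\det L$ is the determinant of $L^i{}_j$. When no argument is shown, $w$, $L$, $\tau$ and $S$ are evaluated on $\chi$. We also set
\begin{equation}
F=g^{ab}\partial_ar\,\partial_br,\qquad W=w[\rho]=1-F,\qquad B=2+\frac{4\alpha W}{r^2}.
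\end{equation}

The variational derivative of $\mathcal I$ with respect to $\phi$ is $-\sqrt{-\tilde g}\,\tilde{\mathcal G}$, where $\tilde g=e^{2\phi}g$ \cite{Fernandes20}. This implies the Wess-Zumino relation familiar from the trace anomaly \cite{Riegert},
\begin{equation}
\mathcal I[e^{2\rho}\hat g,\phi]=\mathcal I[\hat g,\rho+\phi]-\mathcal I[\hat g,\rho],\label{WZ}
\end{equation}
up to boundary terms, since both sides vanish at $\phi=0$ and have the same $\phi$-derivative. For the product $\hat g=h+d\Omega^2$ one has $\hat G_{ij}=-h_{ij}$ and $\hat{\mathcal G}=8K$. With $X=|\nabla f|^2$, therefore,
\[
\mathcal I[\hat g,f]=4\pi\int d^2x\sqrt{-h}\left(-8Kf-4X+4X\Box f+2X^2\right).
\]
Under a variation of $h^{ij}$ the four terms give, in order,
\[
-4(h_{ij}\Box f-\nabla_i\nabla_jf),\qquad 2Xh_{ij}-4f_if_j,\qquad 4X(h_{ij}\Box f-\nabla_i\nabla_jf),\qquad 4Xf_if_j-X^2h_{ij},
\]
where the third has been simplified with the Cayley-Hamilton identity. Their sum is $h_{ij}-\tau_{ij}[f]$. A variation of $f$ gives $-8S[f]$. The Einstein tensor of $g$ has $G_{ij}=2L_{ij}[\rho]-Wh_{ij}$. By (\ref{WZ}), the $(i,j)$ metric equations and the scalar equation are thus
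\begin{align}
E_{ij}\equiv r^2B\,L_{ij}[\rho]+(\alpha W^2-r^2W+\Lambda r^4)h_{ij}-\alpha\tau_{ij}&=8\pi r^2T_{ij},\label{E}\\
S&=0.\label{S}
\end{align}
The angular metric equation follows from these when the EMT is conserved and $dr\neq0$ on a dense set. Indeed, once (\ref{S}) holds, the difference of the two sides of the full metric equation is divergence free. A spherically symmetric tensor with only angular components is divergence free only if it vanishes wherever $dr\ne0$.

\paragraph{Identities.} For any $f$, with the argument $[f]$ understood, the definitions give
\begin{equation}
\tr L=\Box f+1-w,\qquad L\nabla f=(\tr L)\nabla f+\tfrac12\nabla w,\qquad \nabla^iL_{ij}=(\Box f-K)f_j-\tfrac12\partial_jw.\label{id1}
\end{equation}
Apply $L$ to the second relation and use $L(\tr L-L)=\det L$. This gives the first of the following identities, and the second then follows from (\ref{id1}):
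\begin{equation}
L\nabla w=-2(\det L)\nabla f,\qquad \nabla^i\tau_{ij}=-4Sf_j.\label{id2}
\end{equation}
Consequently, off shell,
\begin{equation}
\nabla^iE_{ij}=2r^2Z\rho_j+4\alpha S\chi_j,\qquad Z=3\,\tr L[\rho]-k-\frac{2\alpha}{r^2}S[\rho]+2\Lambda r^2.\label{bianchi}
\end{equation}
The analogue of the generalized Misner-Sharp mass \cite{Maeda} is
\begin{equation}
m=\frac r2\left(W+\frac{\alpha W^2}{r^2}\right)-\frac{\Lambda r^3}{6}.\label{mass}
\end{equation}
By the second relation in (\ref{id1}), it satisfies the off-shell identity
\begin{equation}
2r\nabla m=(\Sigma-\tr\Sigma)\nabla\rho,\qquad \Sigma=E+\alpha\tau.\label{dm}
\end{equation}

\textbf{Lemma:} \textit{Let $V=L\nabla\chi$. If $S=0$, then
\begin{equation}
V^i\partial_iw=(1-w)(K-\Box\chi)\,w ,\label{transport}
\end{equation}
so that on each orbit of $V$ the function $w$ vanishes everywhere or nowhere. If $w=0$ on an open set, then on that set}
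\begin{equation}
\tau=0,\qquad S=0,\qquad L_{ij}=(1+\Box\chi)\chi_i\chi_j,\qquad V=(1+\Box\chi)\nabla\chi.\label{w0}
\end{equation}

\textbf{Proof:} Since $L$ is symmetric, (\ref{id2}) gives $V\cdot\nabla w=\nabla\chi\cdot L\nabla w=-2(1-w)\det L$, and $S=0$ turns this into (\ref{transport}). If $w\equiv0$, then $\nabla\chi$ is a unit eigenvector of $L$ with eigenvalue $\tr L=1+\Box\chi$, by (\ref{id1}). The other eigenvalue is then zero, and (\ref{w0}) follows. $\blacksquare$

In the static case, $w$ is one factor of the shift-symmetry current \cite{Fernandes21,Charmousis}. It is also proportional to the variable that locates the change of type in Ref.~\cite{Surya}, where a relation equivalent to the second of (\ref{id1}) is used to show that the surface $w=0$ is characteristic. What we shall need is that (\ref{transport}) holds everywhere and is homogeneous in $w$.

\section{Radiating black hole solutions}\label{sec3}
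Let $\mathcal N$ be a spherically symmetric null hypersurface with radial null tangent $n$. We allow $\mathcal N$ to be a piece of null infinity. By this we mean that $h$ and $\chi$ extend as $C^2$ fields, with $h$ nondegenerate, to a null boundary at $x\equiv1/r=0$. In (\ref{E}) and (\ref{dm}), the quantity
\begin{equation}
\alpha\,\tau(n,n)=4\alpha\,w\,L(n,n)\label{flux}
\end{equation}
is added to the matter flux $8\pi r^2T(n,n)$, and we call it the \emph{scalar flux} through $\mathcal N$. We call $\mathcal N$ \emph{generic} if $L(n,n)=e^{\chi}n^in^j\nabla_i\nabla_je^{-\chi}$ has no zero on it. This is an open condition on the restriction of $\chi$ to the generators.

\textbf{Theorem I:} \textit{Let $(\mathcal M,g_{ab},\phi)$ be a connected spacetime such that: i) it solves the field equations of (\ref{action}), with $B\neq0$; ii) it is spherically symmetric; iii) in coordinates where $ds^2=-A^2F\,dv^2+2\epsilon A\,dv\,dr+r^2d\Omega^2$, the EMT has $T^v_r=0$; iv) the scalar flux vanishes on one generic null hypersurface $\mathcal N$. Then $w=0$ on a neighborhood $\mathcal D$ of $\mathcal N$ that is a union of entire orbits of $V$. If the fields are analytic, $\mathcal D=\mathcal M$. On $\mathcal D$, after a local redefinition of $v$, the metric is (\ref{metric}) and
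\begin{equation}
T^v_v=T^r_r=-\frac{\partial_rm}{4\pi r^2},\qquad T^\theta_\theta=-\frac{\partial_r^2m}{8\pi r},\qquad T^r_v=\frac{\partial_vm}{4\pi r^2}.\label{EMT}
\end{equation}
In particular, $T^\theta_\theta=\gamma T^r_r$ gives (\ref{mGK}).}

\textit{Conversely, let $m(v,r)$ be any smooth function for which the radicand in (\ref{metric}) is positive on the strip $v\in\mathbb R$, $0<r_1\le r\le r_2$. Then there is a smooth scalar field on the whole strip that solves the field equations together with (\ref{metric}) and (\ref{EMT}), and for which iv) holds on every radial null hypersurface. One may take $r_2=\infty$ if $x^2F$ and all its $v$-derivatives are $C^2$ up to $x=0$.}

\textbf{Proof:} By iv) and (\ref{flux}), $w=0$ on $\mathcal N$. We claim that $V$ is transverse to $\mathcal N$, that is, $h(V,n)=L(n,\nabla\chi)\neq0$. Let $n'$ be the other null direction. As $\nabla\chi$ is a unit vector on $\mathcal N$, we have $\nabla\chi=c\,n+c'n'$ with $cc'\ne0$. Since $n\cdot\nabla w=0$, the second relation in (\ref{id1}) gives
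\[
c\,L(n,n)+c'L(n,n')=L(n,\nabla\chi)=(\tr L)\,c'\,h(n,n').
\]
If the middle term vanished, so would $\tr L=2L(n,n')/h(n,n')$, and hence also $L(n,n)$. This contradicts genericity and proves the claim.

Every point close enough to $\mathcal N$ therefore lies on an orbit of $V$ that reaches $\mathcal N$ in finite parameter time. This includes the case of null infinity, because $V$ and the coefficient in (\ref{transport}) are continuous up to $x=0$. By (\ref{transport}), $w=0$ on the union $\mathcal D$ of these orbits, which is open. In the analytic case $w$ then vanishes identically.

On $\mathcal D$ we have $\tau=0$, and the scalar drops out of (\ref{E}). In the coordinates of iii), $h_{rr}=0$, $L_{rr}[\rho]=\partial_rA/(rA)$ and $T_{rr}=\epsilon AT^v_r=0$. The $(r,r)$ equation gives $B\,\partial_rA=0$, so $A=A(v)$ can be absorbed into $v$. The condition $T^v_r=0$ also gives $T^v_v=T^r_r$. Equation (\ref{dm}) now reads $\partial_rm=-4\pi r^2T^v_v$ and $\partial_vm=4\pi r^2T^r_v$, and solving (\ref{mass}) for $F$ gives (\ref{metric}). The radial conservation law $r\partial_rT^r_r=2(T^\theta_\theta-T^r_r)$ completes (\ref{EMT}). If $T^\theta_\theta=\gamma T^r_r$, it gives $T^r_r=C(v)r^{2\gamma-2}$, and hence (\ref{mGK}).

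For the converse, the tensor (\ref{EMT}) is conserved in the metric (\ref{metric}), and the computation just made shows that (\ref{E}) holds when $\tau=0$. By the Lemma it is enough to solve $w=0$ on the whole strip. The issue is to avoid caustics. With $\hat F=x^2F$ we have $h=-\hat Fdv^2-2\epsilon\,dv\,dx$, and $w=0$ is the eikonal equation
\begin{equation}
\hat F\chi_x^2-2\epsilon\chi_v\chi_x=1.\label{eikonal}
\end{equation}
Put $z=1/\chi_v$ and $\Delta=(1+\hat Fz^2)^{1/2}$. One root of (\ref{eikonal}) is $\chi_x=-\epsilon z/(1+\Delta)$. This is a Hamilton-Jacobi equation with $x$ as time, and its characteristics obey
\begin{equation}
\frac{dv}{dx}=-\frac{\epsilon z^2}{\Delta(1+\Delta)},\qquad \frac{dz}{dx}=-\frac{\epsilon z^5\,\partial_v\hat F}{2\Delta(1+\Delta)^2}.\label{char}
\end{equation}
The right-hand sides are smooth in $(v,z)$ near $z=0$, and vanish there together with their first derivatives. The range of $x$ is compact. Thus the solution starting from $(v_0,z_0)$ at $r=r_1$ crosses the strip if $z_0$ is small, and the flow tends to the identity in $C^1$ as $z_0\to0$, locally uniformly in $v_0$.

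Take $z_0=\eta(v_0)>0$. We can make $\eta+|\eta'|$ smaller than any prescribed positive continuous function of $v_0$, by summing a locally finite partition of unity with small positive weights. We may thus arrange that $|v-v_0|<1$ and $\partial v/\partial v_0>1/2$ throughout. Then $v_0\mapsto v$ is a diffeomorphism of $\mathbb R$ for each $x$. Also $z$ stays positive, because $z=0$ is invariant under (\ref{char}). The method of characteristics gives a smooth solution of (\ref{eikonal}) on the whole strip, with $\chi=\int dv/\eta$ at $r=r_1$. When $r_2=\infty$ it is $C^2$ up to $x=0$.

By the same choice, $z$ and its first derivatives can be made as small as we wish at each point. Hence we can also arrange that $\Box\chi=\partial_x(\hat F\chi_x)-2\epsilon\,\partial_v\chi_x>-1$. By (\ref{w0}), $L(n,n)=(1+\Box\chi)(n\cdot\nabla\chi)^2>0$ for every radial null $n$, while $\tau=0$. So iv) holds on every radial null hypersurface. $\blacksquare$

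\begin{table}
\caption{\label{tab}Some metrics (\ref{metric}) that Theorem I turns into exact solutions of the scalar-tensor theory. The functions of $v$ are arbitrary, subject to positivity of the radicand. The first four rows belong to the family of Ref.~\cite{GK}.}
\begin{ruledtabular}
\begin{tabular}{lll}
Spacetime & $m(v,r)$ & $T^\theta_\theta/T^r_r$\\ \hline
Vaidya & $M(v)$ & (both vanish)\\
Bonnor-Vaidya & $M(v)-Q_e^2(v)/2r$ & $-1$\\
Cloud of strings & $M(v)+a(v)\,r$ & $0$\\
Husain, quintessence & Eq.~(\ref{mGK}) & $\gamma$\\
Hayward-type core & $M(v)\,r^3/[r^3+l^3(v)]$, $l>0$ & $(l^3-2r^3)/(l^3+r^3)$
\end{tabular}
\end{ruledtabular}
\end{table}

Some examples are listed in Table \ref{tab}. The converse part contains no restriction on the sign of $F$, so the scalar is smooth across apparent horizons. It extends the horizon-regular scalar of Ref.~\cite{Charmousis}, which corresponds to constant $m$ and $\eta$, and the null-dust solutions of Ref.~\cite{Babichev}, in which the scalar is likewise fixed by a first-order equation. Two choices of $\mathcal N$ deserve comment.

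\paragraph{Null infinity.} At $x=0$, Eq.~(\ref{dm}) becomes the balance law for the Bondi mass,
\begin{equation}
\partial_vm=4\pi r^2T^r_v+\frac{\epsilon\alpha}{2A}\,\tau_{vv}.\label{balance}
\end{equation}
The scalar flux vanishes exactly when the matter accounts for the whole change of the Bondi mass. Thus a vacuum solution with a generic null infinity and constant Bondi mass has the Glavan-Lin metric there.

\paragraph{Horizons.} If $r$ is constant along $\mathcal N$, then $L[\rho](n,n)=0$. If also $T(n,n)=0$, Eq.~(\ref{E}) shows that the scalar flux vanishes automatically. Thus a vacuum solution obeying i)--iii) has the form (\ref{metric}), with $m$ constant, near any generic nonexpanding horizon. No asymptotic condition is needed.

\section{Energy conditions and the scalar flux}\label{sec4}
The EMT (\ref{EMT}) has density $\varrho=-T^r_r$, tangential pressure $P=T^\theta_\theta$ and null flux $j=\epsilon T^r_v$. For a unit timelike vector $u$ with angular part $u_\perp$,
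\[
T_{ab}u^au^b=j\,(u^v)^2+\varrho+(\varrho+P)|u_\perp|^2 .
\]
The quantities $u^v\neq0$ and $|u_\perp|$ can be chosen independently. The weak energy condition is therefore
\begin{equation}
\epsilon\,\partial_vm\ge0,\qquad \partial_rm\geq0,\qquad r\,\partial_r^2m\le2\,\partial_rm .
\end{equation}
The coupling $\alpha$ does not appear, because (\ref{EMT}) has the same form as for the generalized Vaidya metrics of GR \cite{WangWu}. The scalar flux, in contrast, obeys no condition at all.

\textbf{Theorem II:} \textit{Let $\Lambda=0$ and $\epsilon=\pm1$, let $q\ne0$ be a constant, and let $M(v)$ be any real-analytic function on an open interval. Then there is a spherically symmetric vacuum solution near null infinity, with $h$ and $\chi$ analytic up to $x=0$, such that}
\begin{equation}
A=1+O(r^{-4}),\qquad F=1-\frac{2M(v)}{r}+O(r^{-2}),\qquad \phi=qv-\ln r+O(r^{-1}).
\end{equation}

Here and in the Appendix we use the Cauchy-Kovalevskaya theorem in the following form \cite{Petrovsky}. Consider a system $\partial_s^{n_I}u_I=\Phi_I$, where the $\Phi_I$ are analytic in the coordinates and in the derivatives of each $u_J$ of total order at most $n_J$ and of order less than $n_J$ in $s$. For analytic data on $s=0$, it has a unique local analytic solution. As in Ref.~\cite{Surya}, we first eliminate the curvature from the scalar equation and recover the remaining equations from the Bianchi identity.

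\textbf{Proof:} The reflection $v\to-v$ allows us to take $\epsilon=1$, so that $h=-A^2x^2Fdv^2-2A\,dv\,dx$. The unknowns are $A$, $m$ and $\chi$. The function $W=1-F$ is the analytic root of $W+\alpha x^2W^2=2mx$ that vanishes at $x=0$. Define
\[
\bar L_{ij}=L_{ij}[\rho]-\frac{x^2}{B}E_{ij}=\frac1B\left[(W-\alpha x^2W^2)h_{ij}+\alpha x^2\tau_{ij}\right].
\]
Since $K-\Box f=k-w[f]-\tr L[f]$, the quantity $Z$ of (\ref{bianchi}) is
\[
Z(L[\rho],k)=3\,\tr L[\rho]-\tfrac12Bk-2\alpha x^2\left(2\det L[\rho]-W^2-W\,\tr L[\rho]\right).
\]
Let $\bar k$ be the solution of $Z(\bar L,\bar k)=0$. Both $\bar L$ and $\bar k$ are analytic expressions that vanish at $x=0$. We solve the system
\begin{equation}
\partial_xA=-\frac{\alpha x^3A}{B}\,\tau_{xx},\qquad 2\,\partial_xm=\alpha\,\tau^v{}_v,\qquad 2\det L+w(\bar k-w-\tr L)=0,\label{CK1}
\end{equation}
with the following data at $x=0$:
\[
A=1,\qquad m=M(v),\qquad \chi=qv,\qquad w=1+2q\chi_x=\frac{M'(v)}{2\alpha q^2}.
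\]
At $x=0$ the first two equations determine $\partial_xA$ and $\partial_xm$ from the data alone. In the third, $\det L=(L_{vx}^2-L_{vv}L_{xx})/A^2$, and the coefficient of $\partial_x^2\chi$ at $x=0$ is $2L_{vv}=2q^2\neq0$. By the implicit function theorem, (\ref{CK1}) can be solved for $(\partial_xA,\partial_xm,\partial_x^2\chi)$. The Cauchy-Kovalevskaya theorem gives an analytic solution near $x=0$.

It remains to verify (\ref{E}) and (\ref{S}). The first equation of (\ref{CK1}) is $E_{xx}=0$. By (\ref{dm}), the second is $E^v{}_v=0$, that is, $E_{vx}=0$. Hence $E=\mathcal E\,dv^2$, and (\ref{dm}) gives $\mathcal E=A(2\partial_vm+\alpha\tau^x{}_v)$. This function is analytic, and at $x=0$ it equals $2M'-4\alpha q^2w=0$.

The difference $L[\rho]-\bar L=x^2\mathcal E\,dv^2/B$ is trace free. Therefore
\[
Z=-\tfrac12B(k-\bar k)+O(x^4)\,\mathcal E,\qquad S=w(k-\bar k).
\]
Since $dv$ is null and closed, $\nabla^iE_{ij}=-A^{-1}(\partial_x\mathcal E)\,\partial_jv$. The $x$ component of (\ref{bianchi}) then reads $Z=2\alpha x^3S\chi_x$, so that $k-\bar k=O(x^4)\,\mathcal E$. The $v$ component becomes
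\[
\partial_x\mathcal E=-4\alpha AS\chi_v=O(x^4)\,\mathcal E .
\]
It follows that $\mathcal E=0$, and then $k=\bar k$ and $S=0$. The stated falloff follows from (\ref{CK1}) and the data. $\blacksquare$

These solutions satisfy i)--iii) of Theorem I, and their null infinity is generic. For nonconstant $M(v)$ they violate (\ref{EMT}), so the flux condition cannot be omitted. The Bondi mass of a vacuum solution may rise, fall or oscillate. There is no conflict with Ref.~\cite{LuMao}, whose falloff conditions do not allow the term $qv$.

\section{Static black hole solutions}\label{sec5}
We now turn to the usual boundary condition $\phi\to0$ at spatial infinity, with $\alpha>0$ and $\Lambda=0$. The static theorem of Ref.~\cite{GK} assumes that the metric is independent of time. Here we derive this. In this section, $O$-bounds are locally uniform in $t$ and persist under the derivatives $\partial_t$ and $r\partial_r$.

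\textbf{Theorem III:} \textit{Consider a spherically symmetric solution of (\ref{action}), defined for $t$ in an open interval $I$ and $r>r_0$, such that: i) $ds^2=-e^{2\delta}Fdt^2+dr^2/F+r^2d\Omega^2$ with $F>0$; ii) $T^t_t=T^r_r$ and $T^r_t=0$; iii) for some $0<\beta\le1$ and some functions $M(t)>0$ and $Q(t)$,
\begin{equation}
F=1-\frac{2M}{r}+O(r^{-1-\beta}),\qquad \delta=O(r^{-1}),\qquad \phi=\frac Qr+O(r^{-1-\beta});\label{AF}
\end{equation}
iv) $\partial_t\phi=O(r^{-3-\beta})$. Then $M$ and $Q$ are constants, $Q=\pm M$, and $T^t_t$ depends only on $r$.}

\textit{If $Q=-M$, let $F_0(r)$ be the lower-sign function in (\ref{metric}) with $m=M+4\pi\int_r^\infty r^2T^t_t\,dr$. Take any $r_*\ge r_0$ such that $0<F_0<1$ and $F_0'>0$ for $r>r_*$. Then for all $t\in I$ and $r>r_*$ the solution is static, with
\begin{equation}
\delta=0,\qquad F=F_0(r),\qquad \partial_t\phi=0,\qquad \partial_r\phi=\frac{F_0^{-1/2}-1}{r}.\label{static}
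\end{equation}
In vacuum with $M>\sqrt\alpha$, it is the black hole (\ref{GL}) for all $r>\max(r_0,r_+)$.}

\textbf{Proof:} For any diagonal metric $h=-N^2dt^2+H^2dy^2$, put $e_0=N^{-1}\partial_t$, $e_1=H^{-1}\partial_y$, $\nu=e_1\ln N$ and $\kappa=e_0\ln H$. In this frame, with $f_0=e_0f$ and $f_1=e_1f$,
\begin{equation}
\begin{gathered}
L_{00}[f]=f_0^2-e_1f_1+\kappa f_0,\qquad L_{01}[f]=f_0f_1-e_1f_0+\kappa f_1,\qquad L_{11}[f]=f_1^2-e_0f_0+\nu f_1,\\
K=e_0\kappa+\kappa^2-e_1\nu-\nu^2,\qquad S=2L_{01}^2-(2L_{00}+w)L_{11}+w(k-w+L_{00}).
\end{gathered}\label{frame}
\end{equation}
In the present case $y=\rho$, $H=F^{-1/2}$ and $N=xe^\delta\sqrt F$, where $x=1/r$. This gives $L_{01}[\rho]=\kappa\sqrt F$ and $L_{00}[\rho]+L_{11}[\rho]=rF\partial_r\delta$. By ii), Eq.~(\ref{E}) implies
\begin{equation}
r^2B\sqrt F\,\kappa=4\alpha wL_{01},\qquad r^3BF\,\partial_r\delta=4\alpha w(L_{00}+L_{11}),\label{two}
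\end{equation}
and conservation of the EMT gives $\partial_tT^t_t=0$.

By iv), $Q$ is constant and $\chi_0=O(x^{2+\beta})$. By iii),
\[
\chi_1=1-(M+Q)x+O(x^{1+\beta}),\qquad w=2(M+Q)x+O(x^{1+\beta}).
\]
Thus $L_{01}=\kappa\chi_1+O(x^{2+\beta})$, and the first equation of (\ref{two}) gives $\kappa=O(x^{5+\beta})$. Since $\partial_tF=-2NF\kappa$, the mass $M$ is constant. Both $L_{00}$ and $L_{11}$ are $O(x)$, so the second equation gives $\delta=O(x^4)$. From (\ref{frame}) we now find $L_{01}=O(x^{2+\beta})$ and, up to errors $O(x^{1+\beta})$,
\[
\nu=-1+2Mx,\qquad k=6Mx,\qquad L_{00}=-(M+Q)x,\qquad L_{11}=(M-Q)x .
\]
Hence $S=6(M^2-Q^2)x^2+O(x^{2+\beta})$, and $Q=\pm M$.

Let $Q=-M$. Then
\[
V=O(x^{2+\beta})\,e_0+\left[2Mx+O(x^{1+\beta})\right]e_1,\qquad K-\Box\chi=k-w-\tr L=4Mx+O(x^{1+\beta}).
\]
For large $r$ we may use $r$ as the parameter on the orbits of $V$. Along them, by (\ref{transport}),
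\begin{equation}
\frac{dt}{dr}=O(r^{-1-\beta}),\qquad \frac{dw}{dr}=\left[\frac2r+O(r^{-1-\beta})\right]w .\label{growth}
\end{equation}
Both error terms are integrable. An orbit starting at any $t\in I$ and sufficiently large $r$ therefore reaches $r=\infty$ with $t$ in a compact part of $I$. If $w\neq0$ on it, then $|w|$ grows like $r^2$, whereas $w\to0$. So $w=0$ on all these orbits.

Along them, (\ref{dm}) gives $dm=-4\pi r^2T^t_t\,dr$ and $m\to M$. The integral defining $F_0$ thus converges, and $F=F_0$ for large $r$. By (\ref{AF}), an admissible $r_*$ exists. Let $\mathcal D$ be the open set swept out by these orbits when they are continued inward as far as possible within $r>r_*$. By the Lemma, $w=0$ and $\tau=0$ on $\mathcal D$, and $m$ has the stated value there. The two roots of (\ref{mass}) are distinct, because $F_0<1$ and $\alpha>0$. By continuity $F=F_0$ and $B>0$ on $\mathcal D$.

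Equation (\ref{two}) now gives $\partial_r\delta=0$, so that $\xi=e^{-\delta}\partial_t$ is a Killing vector of $h$ on $\mathcal D$. Therefore $\nabla\chi\cdot\nabla(\xi\chi)=\frac12\xi(|\nabla\chi|^2)=0$. By (\ref{w0}), $\xi\chi=e^{-\delta}\partial_t\phi$ is constant on each orbit of $V$. It tends to zero at infinity, so it vanishes. Thus $\chi_0=0$, $\chi_1=1$, and
\[
V=(1+\nu)\,e_1,\qquad 1+\nu=1-\sqrt{F_0}+\frac{rF_0'}{2\sqrt{F_0}}>0 .
\]
The orbits are the lines $t=\text{const}$, and they cannot stop before $r=r_*$. Hence $\mathcal D=I\times(r_*,\infty)$. Since $\delta\to0$ at infinity, (\ref{static}) follows.

In vacuum, $W+\alpha W^2/r^2=2M/r$, and differentiation gives $\frac12B\,W'=-(W/r)(1-\alpha W/r^2)$. For $r>r_+>\sqrt\alpha$ we have $0<W<1$, and so $F_0'=-W'>0$. We may therefore take $r_*=\max(r_0,r_+)$. $\blacksquare$

The theorem covers the matter of Ref.~\cite{GK} for every $\gamma<-1/2$, which is the range of finite mass, and in particular the Maxwell field. The case $Q=+M$ has to be excluded because of the second static branch of Ref.~\cite{Fernandes21}. The growth $w\propto r^2$ in (\ref{growth}) is the nonlinear counterpart of the growing perturbation found there. Finally, hypothesis iv) cannot be weakened to $\beta=0$.

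\textbf{Theorem IV:} \textit{Let $\alpha>0$, $\Lambda=0$ and $M>\sqrt\alpha$. There is a family of analytic, spherically symmetric vacuum solutions, depending on a small parameter $s\neq0$ and on a free function. Each is defined on a time interval $|t|<t_0$, out to spatial infinity, and has the following properties: i) near infinity it satisfies (\ref{AF}) with $\beta=1$ and $Q=-M$, and $\partial_t\phi=O(r^{-3})$; ii) it contains future-trapped spheres; iii) every local Killing vector is tangent to the spheres of symmetry; iv) as $s\to0$, its Cauchy data at $t=0$ tend to those of the black hole (\ref{GL}), continued analytically through the bifurcation sphere.}

The proof is given in the Appendix. It shows that $w=w_3(t)/r^3+O(r^{-4})$, where
\begin{equation}
\ddot w_3=30M+\frac{3\dot w_3^2}{2w_3},\qquad w_3(0)\propto s,\qquad \dot w_3(0)=0.\label{w3}
\end{equation}
The initial acceleration $\ddot w_3(0)=30M$ does not tend to zero with $s$. The family is therefore not a power series in $s$ about the static solution, which explains why it is absent from the perturbation theory of Ref.~\cite{Fernandes21}.

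\paragraph{GR limit.} The equations solved in the Appendix are analytic in $\alpha$ at $\alpha=0$, where the metric equations become those of GR in vacuum. The metrics of Theorem IV thus tend to the Schwarzschild metric as $\alpha\to0$. The requirement of a GR limit, imposed in Ref.~\cite{GK}, does not remove them.

\section{Conclusions}\label{sec6}
In spherical symmetry, the scalar-tensor $4D$ EGB theory differs from the formal $D\to4$ limit by a tensor that vanishes with the single function $w$. The scalar equation transports $w$ by the homogeneous law (\ref{transport}). Uniqueness can therefore be decided by a condition on one hypersurface, without any expansion about a known solution.

This settles the status of the theorems of Ghosh and Kumar in the theory (\ref{action}). Their metrics, and those with a general mass function, are exact solutions with a scalar that is smooth for all $v$. They are the only Type II solutions with $T^v_r=0$ near a generic null hypersurface free of scalar flux. At spatial infinity, the scalar charge $-M$ and the decay $\partial_t\phi=O(r^{-3-\beta})$ force staticity. Without the flux and decay conditions the conclusions fail, already in vacuum.

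Several questions remain. The solutions of Theorem II are constructed only near null infinity, and those of Theorem IV only for a finite time. The latter are black holes in the sense that they contain trapped surfaces, and we have not shown that they develop an event horizon. We have not classified the time-dependent solutions with $Q=+M$, nor addressed stability. It would also be of interest to extend the transport argument to the reductions on curved internal spaces and to higher Lovelock orders.

\appendix
\section{Nonstationary asymptotically flat black holes}
We prove Theorem IV by a Cauchy-Kovalevskaya argument that is uniform up to spatial infinity. In this Appendix $x=e^{-y}$, which agrees with $1/r$ to leading order, and we use the gauge
\begin{equation}
h=-x^2dt^2+H^2dy^2,\qquad H=1+x^3U_1,\qquad \chi=y+x^3U_2,\qquad \rho=y+\sigma(x)+x^3U_3,\label{gauge}
\end{equation}
with unknowns $U_I(t,x)$. In (\ref{frame}) we then have $e_0=x^{-1}\partial_t$, $e_1=-xH^{-1}\partial_x$ and $\nu=-1/H$.

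\paragraph{Initial data.} On the slice $t=0$ of (\ref{GL}), let $y$ be the $h$-arc length, normalized by $y-\ln r\to0$ at infinity. Then $\chi=y$, and $\rho(y)$ continues analytically and symmetrically through the bifurcation sphere at some $x=x_h$. Fix $x_1>x_h$. Choose a function $\omega(x)$, analytic on $[0,x_1]$, with $\omega>0$ and $2\omega+x\omega'>0$.

At $t=0$ we set $U_1=U_3=0$ and $\partial_tU_I=0$, and we prescribe
\begin{equation}
w=s\,x^3\omega(x),\qquad\text{that is,}\qquad U_2=\frac1{x^3}\int_0^x\left(1-\sqrt{1-w}\right)\frac{dx}{x}.
\end{equation}
This $U_2$ is analytic on $[0,x_1]$ for small $s$. On the initial slice,
\begin{equation}
L_{00}=-\frac{w}{2\sqrt{1-w}}\left(3+\frac{x\omega'}{\omega}\right),\qquad L_{01}=0,\qquad \tau_{00}=4wL_{00}-w^2.\label{data}
\end{equation}
The constraint $E_{01}=0$ holds by time symmetry. The constraint $E_{00}=0$ is
\begin{equation}
B\,\partial_y^2\rho=W-\frac{\alpha}{r^2}\left(W^2+\tau_{00}\right).\label{ham}
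\end{equation}
Substituting $W=2x\sigma'-x^2\sigma'^2$ and $r^{-2}=x^2e^{-2\sigma}$, and dividing by $x^2$, we obtain
\begin{equation}
B\sigma''=-\sigma'^2-\alpha e^{-2\sigma}\left(4x\sigma'W+W^2+\tau_{00}\right).
\end{equation}
This equation is regular and analytic at $x=0$. We take $\sigma(0)=0$ and $\sigma'(0)=M$. For $s=0$ the solution is the Glavan-Lin slice, on which $B\ge2$. For small $s$ it therefore exists and is analytic on $[0,x_1]$, and it depends analytically on $s$. This gives property iv).

\paragraph{Evolution.} We impose $E_{11}=0$, $S=0$ and $Z=0$. By (\ref{frame}), these equations are linear in $\lambda=L_{11}[\rho]$, $\ell=L_{11}$ and $k$:
\begin{equation}
\begin{aligned}
B\lambda-\frac{4\alpha w}{r^2}\,\ell&=W-\frac{\alpha}{r^2}(W^2-w^2),\\
-c_1\ell+k&=w-L_{00}-\frac{2L_{01}^2}{w},\\
c_2\lambda-\frac B2\,k&=3L_{00}[\rho]+\frac{2\alpha}{r^2}\left(2L_{01}[\rho]^2+WL_{00}[\rho]-W^2\right).
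\end{aligned}\label{lin}
\end{equation}
Here $c_1=1+2L_{00}/w$ and $c_2=3+2\alpha(2L_{00}[\rho]+W)/r^2$.

For the moment let $O(x^n)$ denote $x^n$ times an analytic function of $x$, of the $U_I$, and of their derivatives up to second order other than $\partial_t^2U_I$. From (\ref{gauge}), the quantities $\kappa$, $\chi_0$ and $\rho_0$ are $O(x^2)$, while $\chi_1=1+O(x^3)$ and $\rho_1=1+O(x)$. Then (\ref{frame}) gives
\begin{equation}
\begin{gathered}
w,\ L_{00}=O(x^3),\qquad L_{01},\ L_{01}[\rho],\ r^{-2}=O(x^2),\qquad W,\ L_{00}[\rho]=O(x),\\
k=\frac xH\,\partial_t^2U_1+O(x^3),\qquad \ell=-x\,\partial_t^2U_2+O(x^3),\qquad \lambda=-x\,\partial_t^2U_3+O(x).
\end{gathered}\label{orders}
\end{equation}
Initially $w/x^3=s\omega$ has no zero on $[0,x_1]$. Near the data, the coefficients in (\ref{lin}) are therefore analytic up to $x=0$, and all three right-hand sides are $O(x)$. By (\ref{data}), the determinant of (\ref{lin}) at $t=0$ is
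\[
\frac12B^2c_1-\frac{4\alpha c_2w}{r^2}=-\frac12B^2\left(2+\frac{x\omega'}{\omega}\right)+O(s),
\]
which has no zero on $[0,x_1]$ for small $s$. Solving (\ref{lin}) and dividing by $x$, we obtain a system $\partial_t^2U_I=\Phi_I$ in Cauchy-Kovalevskaya form, analytic near the data on the \emph{closed} interval $[0,x_1]$. The local solutions agree on overlaps by uniqueness. By compactness they give an analytic solution for $|t|<t_0$ and $0\le x\le x_1$.

By (\ref{bianchi}), $\nabla^iE_{ij}=0$. Since $E_{11}=0$, for $x>0$ this is a linear homogeneous analytic system for $(E_{00},E_{01})$, solved for the time derivatives. Its data vanish, so $E_{ij}=0$. All the field equations therefore hold.

\paragraph{Asymptotic flatness.} Near $x=0$, define $\bar t$ by $\nabla\bar t\cdot\nabla\rho=0$, with $\bar t=t$ at $x=0$. This equation reads
\[
\partial_x\bar t=-\frac{H^2\,\partial_tU_3}{\partial_y\rho}\,\partial_t\bar t ,
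\]
and it is analytic and noncharacteristic at $x=0$. Since $1/r=xe^{-\sigma-x^3U_3}$, the map $(t,x)\mapsto(\bar t,1/r)$ is an analytic change of coordinates up to $x=0$. It brings the metric to the form used in Theorem III.

The functions $F$, $g^{\bar t\bar t}=-e^{-2\delta}/F$ and $\phi=-\sigma(x)+x^3(U_2-U_3)$ are analytic, with $F=1-2Mx+O(x^2)$, $g^{\bar t\bar t}=-1+O(x)$ and $\phi=-Mx+O(x^2)$. At fixed $r$ we have $\partial x/\partial\bar t=O(x^4)$, so that $\partial\phi/\partial\bar t=O(x^3)$. This is property i).

\paragraph{Trapped spheres.} For $s=0$, at the bifurcation sphere, $\partial_y\rho=0$ and $W=1$. Equation (\ref{ham}) gives $B\,\partial_y^2\rho=1-\alpha/r_+^2>0$ there. This simple zero of $\rho_1$ persists for small $s$ and $t$.

At $t=0$, Eqs.~(\ref{data}) and (\ref{lin}) show that $\ell$ is bounded as $s\to0$. At the zero of $\rho_1$, the first equation of (\ref{lin}) then gives
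\[
-e_0\rho_0=\lambda=\frac{1-\alpha/r_+^2}{B}+O(s)>0 .
\]
Since $\rho_0=0$ at $t=0$, for small $t>0$ there is a sphere with $\rho_1=0$ and $\rho_0<0$. Its two future null expansions are positive multiples of $\rho_0\pm\rho_1$, so both are negative. This is property ii).

\paragraph{Killing vectors.} For all $|t|<t_0$ we have $W=2Mx+O(x^2)$ and $L_{00}[\rho]=-Mx+O(x^2)$. The first and third equations of (\ref{lin}) give $\lambda=Mx+O(x^2)$ and $k=6Mx+O(x^2)$, so that $\partial_t^2U_1=6M$ at $x=0$. Put $w_3(t)=(2U_1+6U_2)|_{x=0}$. To leading order in $x$, Eqs.~(\ref{frame}) and (\ref{orders}) give
\[
w=w_3x^3,\qquad L_{00}=-\tfrac32w_3x^3,\qquad L_{01}=\tfrac12\dot w_3x^2,\qquad \ell=\left(2M-\tfrac16\ddot w_3\right)x .
\]
The second equation of (\ref{lin}) now reduces to (\ref{w3}), with $w_3(0)=s\omega(0)$. In particular, $w_3\dot w_3\neq0$ for small $t\ne0$.

The vector $\zeta=\rho_1e_0-\rho_0e_1$ satisfies $\zeta(r)=0$. By (\ref{id1}) and (\ref{E}),
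\[
\zeta(F)=-2L[\rho](\zeta,\nabla\rho)=-\frac{8\alpha w}{r^2B}\,L(\zeta,\nabla\rho)=-2\alpha\,w_3\dot w_3\,x^7+O(x^8).
\]
By analyticity, $dr\wedge dF\neq0$ and $k\ne0$ on a dense open set. Where $k\neq0$, the Weyl tensor is of type D, and its spacelike principal plane is tangent to the spheres. The flow of a Killing vector therefore maps spheres to spheres. It preserves their curvature $1/r^2$, and hence also $F$. As $r$ and $F$ are independent on a dense set, the Killing vector is tangent to the spheres. This is property iii), and the proof is complete. $\blacksquare$

\begin{thebibliography}{99}
\bibitem{Salgado} M. Salgado, Class. Quantum Grav. \textbf{20}, 4551 (2003).
\bibitem{Dawood} A. K. Dawood and S. G. Ghosh, Phys. Rev. D \textbf{70}, 104010 (2004).
\bibitem{Vaidya} P. C. Vaidya, Proc. Indian Acad. Sci. A \textbf{33}, 264 (1951).
\bibitem{Dominguez} A. E. Dominguez and E. Gallo, Phys. Rev. D \textbf{73}, 064018 (2006), arXiv:gr-qc/0512150.
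\bibitem{Cai} R.-G. Cai, L.-M. Cao, Y.-P. Hu and S. P. Kim, Phys. Rev. D \textbf{78}, 124012 (2008).
\bibitem{Boyanov} V. Boyanov and R. Carballo-Rubio, \emph{Regular Vaidya solutions of effective gravitational theories}, arXiv:2506.14875.
\bibitem{Frolov} V. P. Frolov, C.-M. Yoo and A. Zelnikov, \emph{Vaidya-type solutions of quasitopological gravity interacting with nonlinear electrodynamics}, arXiv:2607.22856.
\bibitem{Glavan} D. Glavan and C. Lin, Phys. Rev. Lett. \textbf{124}, 081301 (2020), arXiv:1905.03601.
\bibitem{GK} S. G. Ghosh and R. Kumar, \emph{Generating black holes in $4D$ Einstein-Gauss-Bonnet gravity}, arXiv:2003.12291.
\bibitem{Gurses} M. G\"urses, T. \c{C}. \c{S}i\c{s}man and B. Tekin, Eur. Phys. J. C \textbf{80}, 647 (2020).
\bibitem{LuPang} H. L\"u and Y. Pang, Phys. Lett. B \textbf{809}, 135717 (2020).
\bibitem{Kobayashi} T. Kobayashi, \emph{Effective scalar-tensor description of regularized Lovelock gravity in four dimensions}, arXiv:2003.12771.
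\bibitem{Fernandes20} P. G. S. Fernandes, P. Carrilho, T. Clifton and D. J. Mulryne, Phys. Rev. D \textbf{102}, 024025 (2020), arXiv:2004.08362.
\bibitem{Hennigar} R. A. Hennigar, D. Kubiz\v{n}\'ak, R. B. Mann and C. Pollack, JHEP \textbf{07}, 027 (2020).
\bibitem{Fernandes21} P. G. S. Fernandes, P. Carrilho, T. Clifton and D. J. Mulryne, Phys. Rev. D \textbf{104}, 044029 (2021), arXiv:2107.00046.
\bibitem{Charmousis} C. Charmousis, A. Leh\'ebel, E. Smyrniotis and N. Stergioulas, \emph{Astrophysical constraints on compact objects in 4D Einstein-Gauss-Bonnet gravity}, arXiv:2109.01149.
\bibitem{Babichev} E. Babichev, C. Charmousis, M. Hassaine and N. Lecoeur, \emph{Conformally coupled theories and their deformed compact objects: from black holes, radiating spacetimes to eternal wormholes}, arXiv:2206.11013.
\bibitem{LuMao} H. L\"u and P. Mao, \emph{Asymptotic structure of Einstein-Gauss-Bonnet theory in lower dimensions}, arXiv:2004.14400.
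\bibitem{Surya} C. Suryaatmadja, \emph{Loss of hyperbolicity at arbitrarily small curvature in the $D\to4$ scalar--tensor Einstein--Gauss--Bonnet theory}, arXiv:2612.29560.
\bibitem{Riegert} R. J. Riegert, Phys. Lett. B \textbf{134}, 56 (1984).
\bibitem{Maeda} H. Maeda and M. Nozawa, Phys. Rev. D \textbf{77}, 064031 (2008).
\bibitem{WangWu} A. Wang and Y. Wu, Gen. Relativ. Gravit. \textbf{31}, 107 (1999).
\bibitem{Petrovsky} I. G. Petrovsky, \emph{Lectures on Partial Differential Equations} (Interscience, New York, 1954).
\end{thebibliography}

\end{document}
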